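# Finite-time blowup of smooth solutions to the uniformly hyperbolic wave equation $\partial_t^2u=c(u)^2\Delta u$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glassey, Hunter and Zheng asked whether smooth solutions of $\partial_t^2u=c(u)^2\partial_x^2u$ with large data exist for all time. We show that the answer is negative. We construct a smooth speed $c$, as close to a constant as we please and with all derivatives bounded, and $C_0^\infty$ data for which no global classical solution exists. The same speed works in every space dimension. The solution tends to infinity at the apex of a characteristic triangle. The proof unfolds this point by a singular change of variables and constructs a global smooth solution of the resulting blowup system.

## §1. Introduction and main result

We study the Cauchy problem
$$
\partial_t^2u-c(u)^2\Delta u=0,\qquad (u,\partial_tu)(0,\cdot)=(u_0,u_1)\in C_0^\infty(\mathbb R^d), \tag{1.1}
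$$
where $c$ is smooth and
$$
0<\inf c\le\sup c<\infty,\qquad \sup|c'|<\infty. \tag{1.2}
$$
For $d=1$, this is the case $\theta=0$ of the family
$$
\partial_t^2u=c(u)^2\partial_x^2u+\theta\,c(u)c'(u)(\partial_xu)^2 .
$$
The value $\theta=2$ gives the $p$-system and the pressure-gradient model, and $\theta=1$ gives the variational wave equation. In both cases smooth solutions break down [8, 10], because the equations for
$$
R=\partial_tu+c\,\partial_xu,\qquad S=\partial_tu-c\,\partial_xu
$$
contain a Riccati term. For $\theta=0$ they read
$$
(\partial_t-c\partial_x)R=kS(R-S),\qquad(\partial_t+c\partial_x)S=kR(S-R),\qquad k=\frac{c'}{2c}. \tag{1.3}
$$
There is no $R^2$ in the first equation and no $S^2$ in the second. Glassey, Hunter and Zheng [9] raised the problem of whether smooth solutions are then global for large data. We show that (1.2) does not guarantee this.

**Theorem 1.1.** *Let $c_0\in[\frac12,1)$, $\varepsilon>0$ and $l\in\mathbb N$. There is $c\in C^\infty(\mathbb R)$, with all derivatives bounded, such that*
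$$
c_0\le c\le1,\qquad |c^{(i)}|\le\varepsilon\quad(1\le i\le l),
$$
*and such that for every $d\ge1$ there are $u_0,u_1\in C_0^\infty(\mathbb R^d)$ for which (1.1) has no solution in $C^2([0,\infty)\times\mathbb R^d)$.*

**Remark 1.1.** The speed in Theorem 1.1 is not monotone. A recent preprint of Sugiyama [17] proves global well-posedness for $d=1$ when $c$ satisfies (1.2) and is increasing. Theorem 1.1 shows that monotonicity cannot simply be dropped, even for nearly constant speeds.

**Remark 1.2.** For $d=3$, small solutions of (1.1) are global by the theorems of Lindblad [12, 13] and Alinhac [2]. Theorem 1.1 shows that this does not extend to large data, even when the equation is uniformly hyperbolic.

The singularity is described by the next theorem.

**Theorem 1.2.** *The speed $c$ in Theorem 1.1 can be chosen so that the following holds. There are a point $(T_*,x_*)$ with $T_*>0$, curves $x_l(t)<x_r(t)$ on $[0,T_*)$ which tend to $x_*$ as $t\to T_*$, and a smooth solution $u$ of $\partial_t^2u=c(u)^2\partial_x^2u$ on*
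$$
D=\{0\le t<T_*,\ x_l(t)\le x\le x_r(t)\},
$$
*such that:*

1. *$x_l'=c(u)$ and $x_r'=-c(u)$ along the respective curves;*
2. *$\partial_tu>c(u)|\partial_xu|$ in $D$;*
3. *$u\to+\infty$ as $t\to T_*$, uniformly in $D$.*

**Remark 1.3.** The speed is constructed together with the solution. We do not decide whether a *bounded* solution can develop a singularity, nor what happens for a prescribed nonmonotone $c$. We also do not claim that $(T_*,x_*)$ is the first singular point outside $D$ once the data are extended to the whole line.

Breakdown for $0<\theta\le1$ was proved by Sugiyama [16]; see [4] for the regularity theory of this family. Without (1.2), solutions can break down because hyperbolicity degenerates [15]. Neither mechanism is available here.

Our formulation in terms of a blowup system parallels the geometric blowup method of Alinhac [1], in the form used by Ding, Witt and Yin [7] for the 2-D equation $\partial_t^2u=\sum_i\partial_i(c_i^2(u)\partial_iu)$. There the singular solution is obtained from a smooth solution of an auxiliary *blowup system* through a degenerate change of variables adapted to the characteristics. We use $y=u$ as the time variable, and a characteristic label $z$ as the space variable. This sends the blowup point to $y=\infty$ and turns $c$ into a prescribed function of time. Blowup then follows if a bounded interval of data determines the solution of the blowup system for all $y\ge0$.

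The difficulty is that a domain of determinacy loses label length as $y$ increases. We replenish it in infinitely many stages. In each stage a tiny pulse is amplified by parametric resonance. It is then stretched, against a background whose level lines are almost characteristic, until it becomes the background of the next stage.

Several ingredients have antecedents. Resonant coefficients go back to Colombini, De Giorgi and Spagnolo [5], and Yagdjian [18] used them for nonlinear equations. Growing each scale from a small seed on the preceding scale is the strategy of Córdoba and Martínez-Zoroa [6]. Designed patterns of interacting fronts appear in Baiti and Jenssen [3]. The label $z$ is a variant of the mass coordinate for linearly degenerate systems [14]. None of the results of these papers is used below.

In §2 we derive the blowup system and prove a backward stability estimate. In §3 we construct one stage. Theorem 1.2 is proved in §4 and Theorem 1.1 in §5.

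**Notation.** We fix $c_0$. Constants $C$ and $C_j$ depend at most on $c_0$ and $j$, and may change from line to line. The norm $\|\cdot\|_{C^j}$ is the largest supremum of the derivatives of order at most $j$.

## §2. The blowup system

### (A) The change of variables

Where $R,S>0$, we may use $y=u$ in place of $t$. Then $c=c(y)$, $k=k(y)$, and (1.3) becomes
$$
D_-R=k(R-S),\quad D_+S=k(S-R),\qquad D_-=\partial_y-\frac cS\partial_x,\quad D_+=\partial_y+\frac cR\partial_x. \tag{2.1}
$$
We call the integral curves of $D_-$ and $D_+$ the $R$- and $S$-characteristics.

Write $R=p+cq$ and $S=p-cq$. Then (2.1) is equivalent to
$$
p_x+qp_y=pq_y,\qquad pp_y=c^2(q_x+qq_y).
$$
Hence, for a positive solution of (2.1) on a simply connected domain, the form
$$
dt=\frac{dy-q\,dx}{p} \tag{2.2}
$$
is closed, and $u=y$ solves the wave equation as a function of $(t,x)$. Constant $p,q$ give a solution for every $c$. We call these solutions *linear states*.

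Put
$$
\rho=c\Big(\frac1R+\frac1S\Big),\qquad \Lambda=\frac RS+\frac SR .
$$
Then $D_+-D_-=\rho\,\partial_x$. Using $D_-S=D_+S-\rho S_x$, we find
$$
D_-\rho+\rho\,\partial_x(c/S)=2k\rho+ck(R-S)(S^{-2}-R^{-2})=k\Lambda\rho,
$$
that is, $[D_-,\rho\partial_x]=k\Lambda\,\rho\partial_x$.

Fix an $R$-characteristic $x=\gamma(y)$, and to its left define the label
$$
z=-\int_x^{\gamma(y)}\frac{dx'}{\rho}.
$$
Then $\partial_z=\rho\partial_x$, and $b=D_-z$ satisfies $b_z=-k\Lambda$ and $b|_{z=0}=0$. For $W=(r,s)=(\log R,\log S)$ we obtain the blowup system on $z\le0$:
$$
\begin{cases}
r_y+b\,r_z=k(1-e^{s-r}),\\
s_y+(b+1)s_z=k(1-e^{r-s}),
\end{cases}
\qquad b=k\int_z^0\Lambda\,dz'. \tag{2.3}
$$
The change of variables is reversed by $\gamma'=-c/S$ and $dx=\rho\,dz$.

System (2.3) is invariant under adding the same constant to $r$ and $s$. It is also invariant under dilating $y$ and $z$ by the same factor, with $c$ dilated accordingly. No boundary condition is needed at $z=0$ when $y$ increases. All solutions of (2.3) below equal a linear state for $z$ sufficiently negative.

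### (B) Estimates

For a smooth solution $W$ on $[0,Y]\times(-\infty,0]$, set
$$
\beta(y)=|k|\sup_z\Lambda,\qquad
\mathcal V=\int_0^Y\beta\,\big(1+\|W_z\|_{L^1}\big)\,dy,\qquad
K_j=e^{\mathcal V}\big(2+\|W_z(0,\cdot)\|_{C^j}\big).
$$

**Lemma 2.1.** *One has $\|W_z(y,\cdot)\|_{C^j}\le K_j^{C_j}$. A smooth solution can be continued as long as $W$ stays bounded.*

*Proof.* The right-hand sides of (2.3) and $b_z$ are functions of $y$ and $r-s$. They are $O(\beta)$, and so is each of their derivatives with respect to $r-s$.

Apply $\partial_z^i$ to (2.3). Along characteristics, $\partial_z^iW$ satisfies a linear equation with coefficients $O(\beta)$. The source is bounded by $\beta$ times a polynomial in the derivatives of orders $1,\dots,i-1$. Gronwall's inequality and induction give the estimate.

This argument uses only $\int\beta\,dy$. The continuation statement therefore follows from the classical local theory for (2.1); see [11]. ∎

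Write $|v|_j=\|v\|_{C^j}+\|v\|_{L^1}$ for functions of $z$.

**Lemma 2.2.** *There are constants $C_j$ with the following property. Let $v_Y\in C_0^\infty((-\infty,0))$ satisfy $|v_Y|_0\le K_0^{-C_0}$. Then (2.3) has a smooth solution $W+v$ on $[0,Y]\times(-\infty,0]$, with $v(Y,\cdot)=v_Y$ and $v$ compactly supported in $z<0$. It satisfies $|v|\le\frac1{10}$ and*
$$
|v(y,\cdot)|_j\le K_j^{C_j}\,|v_Y|_j\,(1+|v_Y|_j)^{C_j}\qquad(j\ge0). \tag{2.4}
$$
*The backward $S$-characteristics of $W$ and $W+v$ issuing from the same point of $\{y=Y\}$ stay within distance $\frac12$ in $z$.*

*Proof.* Solve (2.1) backward locally. By finite propagation speed, we may keep the old solution between $\gamma$ and an $R$-characteristic slightly to its left. The old linear state also persists far to the left. It remains to prove a priori estimates, under the assumption $|v|\le1$.

Let $\tilde b$ and $\tilde D$ be the coefficient and the pair of transport operators associated with $W+v$. Let $kF(W)$ denote the right-hand side of (2.3). Then
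$$
\tilde Dv=-(\tilde b-b)W_z+k\big(F(W+v)-F(W)\big),
$$
with $|\tilde b-b|\le C\beta\|v\|_{L^1}$ and $|\tilde b_z|\le C\beta$. Multiplying each equation by the sign of the corresponding component of $v$ and integrating gives
$$
\Big|\frac d{dy}\|v\|_{L^1}\Big|\le C\beta\,(1+\|W_z\|_{L^1})\,\|v\|_{L^1}.
$$
Thus $\|v\|_{L^1}\le e^{C\mathcal V}\|v_Y\|_{L^1}$.

For $i\ge1$, the derivative $\partial_z^i(\tilde b-b)$ involves only $i-1$ derivatives of $v$. With $|v|_{-1}=\|v\|_{L^1}$, Lemma 2.1 therefore gives
$$
|\tilde D\partial_z^jv|\le C_j\beta\,|\partial_z^jv|+C_j\beta\,(K_j+|v|_{j-1})^{C_j}\,|v|_{j-1}\qquad(j\ge0).
$$
Integration along characteristics and induction yield (2.4). If the exponent $C_0$ in the hypothesis is large enough, we obtain $|v|\le\frac1{10}$, which closes the argument.

Finally, the distance between the two $S$-characteristics is at most $Ce^{C\mathcal V}\sup_y\|v\|_{L^1}$, and this is at most $\frac12$. ∎

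In this estimate, the total variation of $W$ enters the exponent, while higher norms of $W$ enter only polynomially. We will need both facts.

## §3. Construction of one stage

The background is the linear state
$$
U_*(c)=(R_*,S_*)=(1+c,\,1-c),\qquad c_0\le c<1.
$$
Its level lines become characteristic as $c\to1$. We first design the stage with step functions and then realize it by a smooth solution.

### (A) Step profiles

A *step profile* at speed $c$ is a pair $(R,S)$ of positive step functions on $z\le0$, with finitely many jumps, which equals $U_*(c)$ far to the left. We use two operations.

A *shift* by $h>0$ keeps $R$ and replaces $S(z)$ by $S(z-h)$. This is the evolution (2.3) over a time $h$ during which $c$ is constant.

A *switch* from $c$ to $\lambda c$ keeps $p$ and $q$ on each interval of constancy:
$$
R'=\frac{1+\lambda}2R+\frac{1-\lambda}2S,\qquad S'=\frac{1-\lambda}2R+\frac{1+\lambda}2S. \tag{3.1}
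$$
It also keeps the spatial length $\int\rho\,dz$ of that interval. The label length is thus multiplied by
$$
\frac{R'S'}{\lambda RS}, \tag{3.2}
$$
and the point $z=0$ stays fixed. The factor (3.2) is at most $1$ for $\lambda>1$, and at least $1$ for $\lambda<1$.

A switch is *admissible* if all new values are positive and if, before the switch, $R$ and $S$ have no common jump. Positivity is automatic for $\lambda<1$.

A *marker* is a point which moves right by $h$ under a shift and is carried along by a switch. It represents an $S$-characteristic. The *gap* of a profile is the least distance between distinct points of the set consisting of its jumps and $0$.

### (B) Smooth realization

Fix a smooth nondecreasing function $\chi_0$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. A *transition* of length $\delta$ from $c$ to $c'$ is the speed
$$
c+(c'-c)\,\chi_0\big((y-y_0)/\delta\big),\qquad y_0\le y\le y_0+\delta .
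$$
In this section a prime on $c$ denotes the speed after a switch.

A smooth pair $(R,S)$ is *$w$-close* to a step profile $(\bar R,\bar S)$ if $R=\bar R$ outside the $w$-neighborhoods of the jumps of $\bar R$, if $R$ is monotone in each of these neighborhoods, and if the same holds for $S$. A shift preserves $w$-closeness, provided no jump of $\bar S$ ends within distance $w$ of $0$.

For a step profile, put
$$
\rho^+=\frac c{\min\bar R}+\frac c{\min\bar S},\qquad
\rho^-=\frac c{\max\bar R}+\frac c{\max\bar S},\qquad
\Xi=TV(\log\bar R)+TV(\log\bar S).
$$

**Lemma 3.1.** *Consider an admissible switch. Let $\mathfrak g$ be the gap, and mark quantities after the switch by a prime. Set*
$$
w_1=\rho^+(1+2\Xi)\,w+2\max(\rho^+,\rho^{+\prime})\,\delta,\qquad
w'=\frac{(1+2\Xi')\,w_1}{\rho^{-\prime}}, \tag{3.3}
$$
*and assume $2w_1<\rho^-\mathfrak g$ and $2w'<\mathfrak g'$.*

*If the data are $w$-close to the old profile, then the solution is smooth throughout a transition of length $\delta$, and at the end it is $w'$-close to the new profile. During the transition it consists of the linear states of the profile, joined by layers in which $R$ and $S$ are monotone. An $S$-characteristic which starts within $w$ of a marker, and stays in $z<0$, ends within $w'$ of that marker.*

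*Proof.* Measure $x$ from $\gamma$. We have $|\rho-\bar\rho|\le\rho^+|W-\bar W|$, where $|\cdot|$ is the sum of the absolute values of the components, and $\|W-\bar W\|_{L^1}\le2w\Xi$. So a point within label distance $w$ of a given point of the step profile lies within spatial distance $\rho^+(1+2\Xi)w$ of it.

Consider one layer. By (2.1), $\phi=R_x$ and $\psi=S_x$ satisfy
$$
D_-\phi=\big(k+\partial_x(c/S)\big)\phi-k\psi,\qquad
D_+\psi=\big(k-\partial_x(c/R)\big)\psi-k\phi .
$$
Initially one of $\phi,\psi$ vanishes in the layer and the other has a fixed sign. If $k\le0$, the system for $(\phi,\psi)$ is cooperative. If $k\ge0$, the system for $(\phi,-\psi)$ is cooperative. In both cases $R$ and $S$ remain monotone in the layer, so they lie between the values of the two adjacent linear states.

Those values are affine in $c$ and positive at both ends of the transition. Hence $W$ is bounded, and Lemma 2.1 gives smoothness.

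For each linear state, $c/R$ and $c/S$ are monotone in $c$. All characteristic speeds are therefore at most $\max(\rho^+,\rho^{+\prime})$. Each layer stays within spatial distance $w_1$ of its jump, and the same holds for the marked characteristic. By assumption, the layers neither meet nor reach $\gamma$.

Finally, convert back to labels by $dz=dx/\rho$. As in the first paragraph, this gives the bound $w'$. ∎

### (C) The design

A *pulse* is a step profile with $S\equiv S_*$ and $R=R_*+a(z)$. We call $a$ its amplitude. The *length* of a profile is the length of the smallest interval $[-L,0]$ outside which it equals $U_*$.

A *full step* is a switch followed by a shift by twice the new length. All jumps of $S$ then leave the half-line, so a pulse is mapped to a pulse.

Let
$$
\omega(c)=\frac{c_0(1-c^2)}{c(1-c_0^2)},
$$
and call a label length divided by $\omega(c)$ a *reduced length*. Switches preserve the reduced length of an interval on which the state is $U_*$, or a multiple of it.

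By (3.1) and (3.2), in a full step from $c$ to $c'=\lambda c$, a plateau of amplitude $a$ acquires the amplitude
$$
a'=\frac{1+\lambda}2\,a .
$$
Between the switch and the shift, its value of $S$ is $S_*'+\frac{1-\lambda}2a$. Its reduced length is multiplied by
$$
\Theta=\frac{1+a'/R_*'}{1+a/R_*}\left(1+\frac{(1-\lambda)\,a}{2(1-c')}\right). \tag{3.4}
$$
In particular, for $\tau>1$ and bounded $a\ge-\frac34$,
$$
\text{if } 1-c'=\tau(1-c)\ \text{ and }\ c\to1,\quad\text{then}\quad \Theta\to1+\frac a2\Big(1-\frac1\tau\Big). \tag{3.5}
$$

Put
$$
c_1=\frac{1+c_0}2,\qquad \mu=\frac{(c_0+c_1)^2}{4c_0c_1}>1 .
$$
Constants $C_A$ below may also depend on $A$.

**Lemma 3.2.** *Let $A\ge2000$, and let $N$ be sufficiently large depending on $A$. There are a pulse at speed $c_0$, of amplitude at most $C\mu^{-N}$ and length at most $C_A$, a number $\ell\in[C_A^{-1}N^2,\,C_AN^2]$, and a finite sequence of shifts and admissible switches, with the following properties.*

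*The speeds stay in $[c_0,1)$ and the final speed is $c_0$. The final profile equals $gU_*(c_0)$, for some $g>0$, on an interval $[-L,0]$ with $L\ge A\ell/7$. The marker which starts at $-15\ell$ ends in $z\le-L$.*

*Proof.* Set $\eta=N^{-2}$.

We will sometimes choose a shift from an interval of length at least $1$, for a profile with at most $C_A$ jumps. In that case we choose it so that afterwards every jump of $S$ is at distance at least $C_A^{-1}$ from every jump of $R$. This is possible by the pigeonhole principle.

*Step 1. Amplification.* A cycle of two full steps $c_0\to\lambda c_0\to c_0$ multiplies all amplitudes by $(1+\lambda)^2/(4\lambda)>1$.

There is $a_*>0$, depending only on $c_0$, such that for $|a|\le a_*$ the cycle with $\lambda c_0=c_1$ is admissible and keeps all values within a factor $2$ of $U_*$. We begin with $N$ such cycles and call them the *fast cycles*.

We continue with $n_A$ cycles in which $\lambda>1$ is fixed, with $\lambda c_0\le c_1$ and $A(\lambda-1)\le(1-c_1)/2$. These are admissible for $-\frac12\le a\le2A$.

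Full steps act invertibly on amplitudes and lengths, so we may prescribe the outcome. It consists of three adjacent plateaus $P_1,P_2,P_3$, listed from left to right and ending at $0$, with amplitudes
$$
-\tfrac12,\qquad 2A,\qquad A .
$$
Their lengths will be chosen in $[C_A^{-1},C_A]$.

Take $n_A$ so large that the amplitudes are at most $a_*$ at the end of the fast cycles. The initial amplitude is then at most $a_*\mu^{-N}$. In the fast cycles $\Theta=1+O(|a|)$ and the amplitudes form a geometric sequence. Hence the plateau lengths stay in $[C_A^{-1},C_A]$ throughout Step 1.

*Step 2. Raising the speed to $1-\eta$.* The state on $P_1$ is the linear state
$$
R_B=1+c-\tfrac14(1+c/c_0),\qquad S_B=1-c+\tfrac14(c/c_0-1).
$$
For $c_0\le c\le1$ it satisfies $R_B\ge1$ and $S_B\ge(1-c_0)/4$. We use it to shield $P_2\cup P_3$ from the small values of $S_*$.

Fix an integer $J\ge8(4A+1)$. Switch successively to the speeds $c_0+i(1-c_0)/J$ for $1\le i<J$, and finally to $1-\eta$. After each switch except the last, shift by an amount in $[H,2H]$, where $H$ is chosen below.

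Suppose for the moment that each of these shifts resets $S$ to $S_B$ on $P_2\cup P_3$. Then $P_2\cup P_3$ evolves as a pulse on the background $(R_B,S_B)$. Its relative amplitudes are multiplied in total by a factor $\Gamma\in[1,1/c_0]\subset[1,2]$, so they never exceed $4A+1$. In each switch $\lambda-1\le2(1-c_0)/J$. Thus $S\ge(1-c_0)/8$ on $P_2\cup P_3$, and each switch multiplies the lengths of $P_2$ and $P_3$ by factors in $[C_A^{-1},1]$.

After the last switch, $P_3$ is to have length $1$, and $P_2$ is to have a length in $(0,3]$ which is fixed in Step 4. We can therefore choose $H=H(A)$ so that $|P_2|+|P_3|\le H-1$ throughout Step 2.

The part of $P_1$ which is adjacent to $P_2$ and carries the state $(R_B,S_B)$ loses at most $2H$ in each shift. Each switch multiplies its length by at least $C_A^{-1}$. Choose the initial length $M=M(A)$ of $P_1$ so large that this part is always longer than $2H+1$. This justifies the supposition above.

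To the left of $P_2$, the inequalities
$$
R_B\le R\le R_*,\qquad S_*\le S\le S_B
$$
are preserved by shifts, and by (3.1) with $\lambda>1$. All switches are therefore admissible.

After the last switch, shift by twice the length of the profile. The result is a pulse at speed $1-\eta$. It consists of a zone $Z$ of length at most $M$ on which $-\frac34\le a\le0$, followed by $P_2$ and $P_3$. Their amplitudes are
$$
a_2=2\Gamma A+\vartheta,\qquad a_3=\Gamma A+\vartheta,\qquad |\vartheta|\le\tfrac12 .
$$
In particular $1.9\le a_2/a_3\le2.1$.

*Step 3. Stretching.* Fix an integer $I=I(A)$ with $10^I\ge M$. Perform $I$ full steps, each of which doubles $1-c$. The amplitudes change by a factor $1+o(1)$ as $N\to\infty$. By (3.5), for large $N$, each step has
$$
\Theta\le2\ \text{ on } Z,\qquad 20\le\Theta|_{P_3}\le\Theta|_{P_2}.
$$
Let $\ell$ be the reduced length of $P_3$ after these steps. Since $\omega(1-\eta)$ is comparable to $\eta$, we have $C_A^{-1}N^2\le\ell\le C_AN^2$.

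*Step 4. Restoring the ratio $S/R$.* Switch once more, multiplying $1-c$ by a number $\tau\in[\frac32,3]$. Denote the new states on $P_2$ and $P_3$ by $(R_2,S_2)$ and $(R_3,S_3)$. Up to errors $o(1)$,
$$
\frac{S_2}{S_*}=1+\frac{a_2}2\Big(1-\frac1\tau\Big),\qquad \frac{R_3}{R_*}=1+\frac{a_3}2 .
$$
Since $\frac13<a_3/a_2<\frac23$ with a fixed margin, the intermediate value theorem gives $\tau$ for which the two ratios are exactly equal. Call their common value $g$. By (3.5), this switch has $A/7\le\Theta|_{P_3}\le\Theta|_{P_2}$.

None of these factors depends on the plateau lengths. We now fix the length of $P_2$ in Step 2 so that $|P_2|=3|P_3|$ at the present point. As $\Theta|_{P_3}\le\Theta|_{P_2}$ in every switch since Step 2, that length lies in $[C_A^{-1},3]$. Moreover $|P_2|\le3|P_3|$ throughout Step 3.

Shift by an amount in $[\frac32|P_3|,\frac52|P_3|]$. The state on $P_3$ becomes $(R_3,S_2)=gU_*$. Finally, switch down to $c_0$. The state on $P_3$ is then $gU_*(c_0)$, and its length is at least $A\ell/7$.

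*Step 5. The marker.* Consider the reduced distance from the marker to the leftmost jump. As long as it is positive, it is unchanged by a switch, and a shift decreases it by the reduced size of the shift.

The last shift of Step 2 and the shifts of Step 3 have total reduced size at most
$$
2\sum_{i=0}^I\big(2^iM\,20^{-I}+4\cdot20^{\,i-I}\big)\,\ell\le13\,\ell .
$$
The earlier shifts and the initial length contribute at most $C_AN\le\ell$. So the marker lies to the left of $P_2$ when Step 4 begins. After the first switch of Step 4 we have $|P_2|=3|P_3|$, and the last shift is at most $\frac52|P_3|$. The marker therefore ends to the left of $P_3$. ∎

### (D) The smooth stage

Let $W_*=(\log(1+c_0),\log(1-c_0))$.

**Proposition 3.3.** *For $G\ge1$ and $N\ge N_0(G)$ there are $Y>0$, $g>0$, a speed $c:[0,Y]\to[c_0,1]$, a function $\sigma\in C_0^\infty((-1,1))$, and a smooth solution $W$ of (2.3) on $[0,Y]\times(-\infty,0]$ such that:*

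1. *$c(0)=c(Y)=c_0$, and $c$ is constant between finitely many transitions, each of length at least $N^{-13}$;*
2. *$W(0,z)=W_*+\sigma(z)$, with $\|\sigma\|_{C^j}\le C_jN^{13j}\mu^{-N}$;*
3. *$W(Y,z)=W_*+(\log g,\log g)$ for $-5G\le z\le0$, and the $S$-characteristic through $(Y,-5G)$ starts in $[-\frac12,0]$;*
4. *$\mathcal V\le CN$.*

*The constants $C$ and $C_j$ are independent of $G$.*

*Proof.* Apply Lemma 3.2 with $A=2000G$. Replace each switch by a transition of length $\delta=N^{-10}$, and smooth each initial jump monotonically over a length $\delta$.

The following facts can be read off from the construction. After the fast cycles there are at most $C_A$ operations and at most $C_A$ jumps. All gaps are at least $\eta/C_A$, because only the last switch of Step 2 can contract a length by a factor smaller than $C_A^{-1}$, and that factor is at least $\eta/C_A$. Jumps of $S$ leave the half-line with a margin of at least $C_A^{-1}$. At all speeds, including those inside transitions, the linear states satisfy
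$$
C_A^{-1}\le R\le C_A,\qquad C_A^{-1}(1-c)\le S\le C_A. \tag{3.6}
$$

We now apply Lemma 3.1 repeatedly. In a fast cycle, (3.3) gives
$$
w'\le\frac{\omega(c')}{\omega(c)}\,\big(1+C\|a\|_\infty\big)(w+C\delta).
$$
The first factors telescope and the amplitudes are summable. Thus $w\le CN\delta$ during the fast cycles.

For all later switches but two, the values of $S$ before and after the switch are comparable up to $C_A$, so $w'\le C_A(w+\delta)$. The exceptions are the last switch of Step 2, where
$$
w'\le C_A(\log N)(w+N^2\delta),
$$
and the last switch of Step 4, where $w'\le C_AN^2(w+\delta)$.

For large $N$ we conclude that $w\le N^{-5}$ and $w_1\le C_AN^{-3}$ throughout. The hypotheses of Lemma 3.1 therefore hold at every switch.

Since the layers are monotone, $\|W_z\|_{L^1}$ is the sum of the jumps of $W$ between the linear states. Each fast cycle contributes at most $C$ to $\mathcal V$. On the remaining transitions, (3.6) gives
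$$
\|W_z\|_{L^1}\le C_A\log N,\qquad \int\beta\,dy\le C_A\int\frac{|dc|}{1-c}\le C_A\log N .
$$
Hence $\mathcal V\le CN+C_A\log^2N\le(C+1)N$ for large $N$.

Finally, divide $y$ and $z$ by $30\ell$. This leaves $\mathcal V$ unchanged, and $\delta/(30\ell)\ge N^{-13}$. The marker now starts at $-\frac12$, and the final plateau has length at least $A/210>9G$. This proves (1), (3) and (4).

The initial perturbation is constant near $z=0$. Continue it to $z>0$ with a fixed cutoff to obtain $\sigma$. This proves (2). ∎

## §4. Proof of Theorem 1.2

We call $[-1,0]$ the *window* of a stage. The window of stage $n+1$ will be placed inside the final plateau of stage $n$, where it is $G_n$ times as long. The pulse needed by stage $n+1$ is prepared by solving stage $n$ backward.

### (A) Transferring a perturbation backward

Consider a stage with parameters $G$ and $N\ge\max(N_0(G),G)$. Given $Q\in C_0^\infty((-2,1))$, apply Lemma 2.2 with
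$$
v_Y(z)=Q(z/G+2).
$$
This function is supported in $(-4G,-G)$.

Fix a smooth cutoff $\chi$ which equals $1$ on $[-1,\infty)$ and is supported in $(-2,\infty)$. Define
$$
\mathcal BQ=\chi\,v(0,\cdot),
$$
extended by zero to $z>0$. Then $\mathcal BQ\in C_0^\infty((-2,1))$.

By Proposition 3.3, $K_j\le e^{C_jN}$. Hence there is an increasing sequence $B_j$, depending only on $c_0$, such that $\mathcal BQ$ is defined whenever $\|Q\|_{C^0}\le e^{-B_0N}$, and
$$
\|\mathcal BQ\|_{C^j}\le e^{B_jN}\,\|Q\|_{C^j}\,(1+\|Q\|_{C^j})^{B_j}\qquad\text{for all }j. \tag{4.1}
$$

### (B) Choice of the parameters

Put $\nu=\frac12\log\mu$. Choose increasing integers $D_j\ge2$ with $\nu D_j\ge2B_j+\nu+1$, and set
$$
G(j)=(2D_j)^{13}.
$$
Choose $N^*(j)\ge\max(N_0(G(j)),G(j))$ so large that $\|\sigma\|_{C^j}\le e^{-\nu N}$ whenever $N\ge N^*(j)$. This is possible by Proposition 3.3(2).

Start with $j_1=1$ and an integer $N_1\ge N^*(1)$. Define
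$$
N_{n+1}=D_{j_n}N_n,\qquad
j_{n+1}=\begin{cases}j_n+1&\text{if }N_{n+1}\ge N^*(j_n+1),\\ j_n&\text{otherwise.}\end{cases}
$$
Then $j_n\to\infty$ and $N_n\ge N^*(j_n)$. Stage $n$ is the stage with parameters $G_n=G(j_n)$ and $N_n$. We attach the index $n$ to all its objects.

For an integer $m$, set $Q_m^m=\sigma_m$ and
$$
Q_n^m=\sigma_n+\mathcal B_nQ_{n+1}^m\qquad(n<m).
$$
We claim that these functions are well defined and satisfy
$$
\|Q_n^m\|_{C^{j_n}}\le2e^{-\nu N_n}. \tag{4.2}
$$
This holds for $n=m$. Suppose it holds for $n+1$. Then $\|Q_{n+1}^m\|_{C^{j_n}}\le2e^{-\nu D_{j_n}N_n}\le e^{-B_0N_n}$. By (4.1) and the choice of $D_j$,
$$
\|\mathcal B_nQ_{n+1}^m\|_{C^{j_n}}\le e^{B_{j_n}N_n}\,2^{B_{j_n}+1}\,e^{-\nu D_{j_n}N_n}\le e^{-\nu N_n}.
$$
This proves (4.2).

Now fix $n$ and $j$, and choose $n'\ge n$ with $j_{n'}\ge j$. Estimate (4.2) at the index $n'$, followed by finitely many applications of (4.1), bounds $\|Q_n^m\|_{C^j}$ independently of $m$. By (2.4), the corresponding solutions on stage $n$ are also bounded in every $C^j$, independently of $m$.

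A diagonal subsequence converges on every stage. We obtain functions $Q_n$ and smooth solutions $\widetilde W_n$ of (2.3) such that
$$
\begin{aligned}
\widetilde W_n(0,z)&=W_*+Q_n(z), &&-1\le z\le0,\\
\widetilde W_n(Y_n,z)&=W_*+(\log g_n,\log g_n)+Q_{n+1}(z/G_n+2), &&-5G_n\le z\le0 .
\end{aligned} \tag{4.3}
$$
By Proposition 3.3(3) and Lemma 2.2, the $S$-characteristic of $\widetilde W_n$ through $(Y_n,-5G_n)$ starts in the window $[-1,0]$.

### (C) The speed

Let $\kappa_1$ be large, and put
$$
\kappa_{n+1}=G_n\kappa_n,\qquad y_1=0,\qquad y_{n+1}=y_n+\kappa_nY_n .
$$
Dilate stage $n$ by $\kappa_n$, place it on $[y_n,y_{n+1}]$, and multiply its $(R,S)$ by $g_1\cdots g_{n-1}$. Set $c=c_0$ for $y\le0$.

The transitions of stage $n$ now have length at least $\kappa_nN_n^{-13}$, and
$$
\kappa_{n+1}N_{n+1}^{-13}=2^{13}\,\kappa_nN_n^{-13}.
$$
Thus $y_n\to\infty$, and $c$ is a smooth function on $\mathbb R$ with values in $[c_0,1]$. For each $i\ge1$,
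$$
\sup|c^{(i)}|\le C_i\,(N_1^{13}/\kappa_1)^i .
$$
For large $\kappa_1$, all the bounds on $c$ in Theorem 1.1 hold.

### (D) Return to the original variables

Pass to the variables $(y,x)$ in each stage. By (4.3), the initial data of stage $n+1$ on its window coincide with the final data of stage $n$ on the interval $-3G_n\le z\le-2G_n$, in the units of stage $n$. Translate in $x$ so that these intervals agree, and call the resulting spatial interval $\mathcal I_{n+1}$. The two solutions of (2.1) join smoothly across it.

Follow the $S$-characteristic backward from the left end of $\mathcal I_{n+1}$, and the $R$-characteristic backward from its right end. By the last statement of (B), both reach the level $y_n$ inside $\mathcal I_n$. They can therefore be continued down to $y=0$, and the solution is defined and smooth between them.

On the final interval $[-5G_n,0]$, the function $\rho$ varies by less than a factor $2$. The spatial length of that interval is at most $|\mathcal I_n|$. Hence $|\mathcal I_{n+1}|\le\frac25|\mathcal I_n|$.

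As $n$ increases, the left characteristics increase and the right ones decrease. They converge to an $S$-characteristic $\gamma_l$ and an $R$-characteristic $\gamma_r$, defined for all $y\ge0$, with $\gamma_l\le\gamma_r$. Since $\gamma_l$ is strictly increasing and $\gamma_r$ is strictly decreasing, we have $\gamma_l<\gamma_r$. Both tend to the same limit $x_*$.

Define $t$ on $\{y\ge0,\ \gamma_l\le x\le\gamma_r\}$ by (2.2). Then
$$
t_y>0,\qquad |t_x|<1/c_0 .
$$
So $(y,x)\mapsto(t,x)$ is a diffeomorphism onto its image, and $u=y$ solves the wave equation there, with $\partial_tu>c(u)|\partial_xu|$.

Along $\gamma_l$ and $\gamma_r$ we have $|dx/dt|=c\ge c_0$, while $x$ stays bounded. Thus $t$ has a finite limit along each of them. The bound on $t_x$ shows that the two limits have a common value $T_*$, and that $t\to T_*$ uniformly as $y\to\infty$. The image is therefore a characteristic triangle with apex $(T_*,x_*)$, and $u\to+\infty$ at the apex.

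The base of this triangle is the spacelike arc $\{u=0\}$, on which $c=c_0$. Below it, continue the solution as
$$
u=f_1(x+c_0t)+f_2(x-c_0t),
$$
with smooth $f_1,f_2$ which match the Cauchy data on the arc and satisfy $f_1'>0>f_2'$. Continue the two sides of the triangle backward as straight characteristics.

In the added region $u\le0$, so $c(u)=c_0$ and the equation holds there. Cut this region at a constant time below the arc, and call that time $0$. This proves Theorem 1.2. ∎

## §5. Proof of Theorem 1.1

Let $c$, $u$ and $D$ be as in Theorem 1.2, and write the points of $\mathbb R^d$ as $(x,x')$ with $x\in\mathbb R$. Choose $u_0,u_1\in C_0^\infty(\mathbb R^d)$ which equal $u(0,x)$ and $\partial_tu(0,x)$ for
$$
x_l(0)\le x\le x_r(0),\qquad |x'|\le T_*+1 .
$$

Suppose that (1.1) has a global $C^2$ solution $\tilde u$ with these data. Regard $u$ as independent of $x'$, and consider
$$
\mathcal D=\{(t,x)\in D,\ |x'|\le T_*+1-t\}.
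$$
For each $T<T_*$, the difference $e=\tilde u-u$ satisfies, on $\mathcal D\cap\{t\le T\}$,
$$
\big|\partial_t^2e-c(u)^2\Delta e\big|=\big|c(\tilde u)^2-c(u)^2\big|\,|\Delta\tilde u|\le C_T|e| .
$$
It also has zero Cauchy data.

By Theorem 1.2(1) and $c\le1$, each lateral face of $\mathcal D$ moves inward with speed at least $c(u)$. The standard energy inequality for
$$
\int\big(e^2+|\partial_te|^2+c(u)^2|\nabla e|^2\big)
$$
over the time slices of $\mathcal D$ then gives $e=0$ in $\mathcal D$.

By Theorem 1.2(3), $\tilde u$ is unbounded near $(T_*,x_*,0)$. This contradicts its continuity and completes the proof. ∎
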